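\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Linear groups with one regular orbit]{A short proof of a theorem of Keller and Riedl on linear groups with one regular orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
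Let $p=2^n-1$ be a Mersenne prime, $P_m$ a Sylow $p$-subgroup of $\GL_{p^{m-1}}(2^n)$ and $V_m$ its natural module. Keller and Riedl proved that for $p\ge7$ and $m\ge4$ a largest orbit of $P_m$ is never the only regular orbit of a subgroup of $P_m$. We give a short, self-contained proof, which treats all $m\ge4$ at once and rests on dimension counts and on the fact that a polynomial of degree $d$ has at most $d$ roots. We also give brief proofs of their embedding theorem for $p$-groups with one regular orbit, and of the existence of examples when $p=3$ or $m\le3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many problems on characters of solvable groups lead to the question of whether a linear group has a regular orbit (see \cite{MW}), and inductive arguments often call for two such orbits. The borderline case of a single regular orbit was recently investigated by Keller and Riedl, for $p$-groups of odd order in \cite{KR} and for $2$-groups in \cite{KR2}. The purpose of this paper is to simplify the proof of the main non-existence theorem of \cite{KR}, which is Theorem~\ref{thmE} below. We first recall the three results that give it its context, keeping the lettering of \cite{KR}.

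For a Mersenne prime $p=2^n-1$ and $m\ge1$, write $P_m$ for a Sylow $p$-subgroup of $\GL_1(2^n)\wr S_{p^{m-1}}$ and $V_m$ for its natural module, viewed over $\FF_2$.

\begin{mainthm}\label{thmA}
Suppose that a nontrivial $p$-group $G$, with $p$ odd, has exactly one regular orbit on a finite faithful irreducible module $V$. Then $p$ is a Mersenne prime, $V$ is irreducible over $\FF_2$, and for some $m\ge1$ an isomorphism $V\to V_m$ carries $G$ into $P_m$.
\end{mainthm}

So $|G|$ cannot exceed the maximal size $p^{x_m}$ of an orbit of $P_m$. Clearly $x_1=1$, and the other values are as follows.

\begin{mainthm}\label{thmB}
For $m\ge2$ we have $x_m=p^{m-1}+(p^{m-2}-1)/(p-1)$. The orbits of size $p^{x_m}$ correspond bijectively to the regular orbits of $P_{m-2}$ on the subsets of a set of $p^{m-2}$ points, and their number $r_m$ is given by $r_2=2$ and $r_{m+1}=(r_m^p-r_m)/p$.
\end{mainthm}

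The bound on $|G|$ is attained if $p=3$ or $m\le3$.

\begin{mainthm}\label{thmC}
For $m\ge2$ there are subgroups $T^+,T^-\le P_m$ of order $p^{x_m}$, irreducible if $m\ge3$, which act regularly on two different largest orbits of $P_m$. If $p=3$, neither has a further regular orbit. For $m\le3$ and every Mersenne prime $p$, some irreducible subgroup of $P_m$ of order $p^{x_m}$ has exactly one regular orbit.
\end{mainthm}

Theorem~D of \cite{KR} concerns the conjugacy classes of such subgroups and is partly computational; we neither use nor reprove it. The main theorem says that the bound is attained in no other case.

\stepcounter{mainthm}
\begin{mainthm}\label{thmE}
Let $m\ge4$, and let $p\ge7$ be a Mersenne prime. If a subgroup of $P_m$ of order $p^{x_m}$ has a regular orbit on $V_m$, then it has a second one. In other words, a largest orbit of $P_m$ is never the only regular orbit of a subgroup.
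\end{mainthm}

The proof in \cite{KR}, the only earlier one known to us, first descends to $m=4$. It then determines the diagonal part of the subgroup by means of Lucas' theorem and encodes the regular orbits in an invariant bilinear form. Three cases remain, which are settled by a theorem on balanced sets, a classification of the invariant forms, and a study of bordered and circulant determinants.

Two observations replace these steps. Write $P_m=P_2\wr P_{m-2}$, with base group $L$. First, a subgroup $T$ of order $p^{x_m}$ with a regular orbit contains $L'$, since otherwise a symplectic space would have an isotropic subspace of more than half its dimension (Proposition~\ref{prop:derived}). This makes the problem linear. Second, the effect of changing a vector inside one block is governed by a subspace $W_b$ of a fixed $2p$-dimensional module, and invariance shows in one line that $\partial W_b\subseteq W_{b'}$ for all blocks $b,b'$, where $\partial$ is the difference operator. Two such subspaces are therefore equal or span a module of dimension $p+1$, and polynomial interpolation finishes the proof.

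We owe several ideas to \cite{KR}: the parametrization of the largest orbits, the use of the MDS property (interpolation, in our language), and above all the plan of changing one block and looking for three ``live types''. The way we choose the block comes from \cite[Proposition~4.16]{KR}. Our proof of Theorem~\ref{thmA} adapts the centralizer argument given for $p=2$ in \cite[Proposition~3.3]{KR2}. No result of these papers is assumed.

Section~\ref{sec:orbits} fixes the notation and proves Theorem~\ref{thmB}. Section~\ref{sec:one} contains the passage to linear algebra and the proofs of Theorems~\ref{thmA} and~\ref{thmC}. Theorem~\ref{thmE} is proved in Section~\ref{sec:main}, which depends only on Sections~\ref{sec:orbits} and~\ref{sec:linear}. We close with some comments in Section~\ref{sec:concl}.

\section{Orbits of maximal size}\label{sec:orbits}

\subsection{Notation}
Outside Section~\ref{sec:embed}, $p=2^n-1$ is a Mersenne prime, $F=\FF_{2^n}$ and $F^\times=\langle\zeta\rangle$. Actions are written on the right.

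For $k\ge0$ let $\Omega_k=\ZZ_p^k$, and let $P_k=C_p\wr\dots\wr C_p$ ($k$ factors) act on $\Omega_k$ as the standard Sylow $p$-subgroup of the symmetric group. For $k\ge1$ there are two decompositions. In $P_k=P_{k-1}\wr C_p$ the base group acts on the \emph{top blocks} $\{j\}\times\Omega_{k-1}$, $j\in\ZZ_p$. In $P_k=C_p\wr P_{k-1}$ it acts on the \emph{minimal blocks} $\{b\}\times\ZZ_p$, $b\in\Omega_{k-1}$. As $F^\times\cong C_p$, the group $P_m=F^\times\wr P_{m-1}$ acts by monomial matrices on $V_m=F^{\Omega_{m-1}}$.

Let $R$ be the $\FF_pC_p$-module of functions $\ZZ_p\to\FF_p$, and put $\partial f(x)=f(x+1)-f(x)$. We regard the elements of $R$ as polynomials of degree less than $p$. For $0\le d\le p$, those of degree less than $d$ form a submodule $R_d$ of dimension $d$. The operator $\partial$ lowers the degree of a non-constant element by exactly one. Hence the $R_d$ are the only submodules of $R$, and $\partial R_d=R_{d-1}$ for $d\ge1$. A nonzero element of $R_d$ has fewer than $d$ zeros. We write $\one$ for the constant function $1$ on any set.

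\subsection{Regular subsets}
A subset of $\Omega_k$ is \emph{regular} if its stabilizer in $P_k$ is trivial, and two subsets are \emph{equivalent} if they lie in the same $P_k$-orbit. The \emph{pieces} of a subset are its intersections with the $p$ top blocks, viewed as subsets of $\Omega_{k-1}$.

\begin{lemma}\label{lem:regular}
For $k\ge1$, a subset of $\Omega_k$ is regular if and only if its pieces are regular and not all equivalent. The number $s_k$ of classes of regular subsets satisfies $s_0=2$ and $s_k=(s_{k-1}^p-s_{k-1})/p\ge2$.
\end{lemma}

\begin{proof}
The stabilizer of $\Delta$ in the base group of $P_{k-1}\wr C_p$ is the product of the stabilizers of its pieces. If an element outside the base group fixes $\Delta$, then all pieces are equivalent. Conversely, if they are, then $\Delta$ is equivalent to a set with equal pieces, which is fixed by $C_p$. Thus the classes of regular sets correspond to the non-constant $p$-tuples of classes of regular subsets of $\Omega_{k-1}$, up to cyclic shift.
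\end{proof}

\subsection{The orbits \texorpdfstring{$O_\Delta$}{O Delta}}\label{sec:ODelta}
Let $m\ge2$, and put $k=m-2$, $\Omega=\Omega_k$ and $N=|\Omega|=p^k$. Then
\[
V_m=V_2^{\,\Omega}\qquad\text{and}\qquad P_m=L\rtimes P_k,\quad\text{where }L=P_2^{\,\Omega}.
\]
The group $P_2$ is generated by $z=\mathrm{diag}(\zeta,1,\dots,1)$ and a cyclic permutation matrix $y$. Let $z_i,y_i$ be their copies in the $i$-th factor of $L$. For $\Delta\subseteq\Omega$ let $v_\Delta\in V_m$ have the component $(1,1,\dots,1)$ at each $i\in\Delta$ and $(0,1,\dots,1)$ at each $i\notin\Delta$. Let $O_\Delta$ be its $P_m$-orbit, and put
\[
C_\Delta=\prod_{i\in\Delta}\langle y_i\rangle\times\prod_{i\notin\Delta}\langle z_i\rangle .
\]

\begin{lemma}\label{lem:largest}
The largest orbits of $P_m$ on $V_m$ are the $O_\Delta$ with $\Delta$ regular. For these, $\C_{P_m}(v_\Delta)=C_\Delta$, and $O_\Delta=O_{\Delta'}$ if and only if $\Delta$ and $\Delta'$ are equivalent.
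\end{lemma}

\begin{proof}
A vector of $V_2$ with at most one zero coordinate is conjugate to $(1,1,\dots,1)$ or to $(0,1,\dots,1)$, whose centralizers are $\langle y\rangle$ and $\langle z\rangle$. Any other vector is fixed by at least $p^2$ diagonal matrices. So $|\C_L(v)|\ge p^N$ for all $v\in V_m$, with equality exactly when $v$ is $L$-conjugate to some $v_\Delta$, and $\C_L(v_\Delta)=C_\Delta$. Now $L$ preserves the number of zeros in each component, and $v_\Delta g=v_{\Delta g}$ for $g\in P_k$. Hence $O_\Delta=O_{\Delta'}$ if and only if $\Delta$ and $\Delta'$ are equivalent, and $\C_{P_m}(v_\Delta)=C_\Delta\Stab_{P_k}(\Delta)$. Since regular sets exist, the lemma follows.
\end{proof}

Thus $p^{x_m}=|P_m|/p^N$ and $r_m=s_{m-2}$. As $\log_p|P_m|=(p^m-1)/(p-1)$, this proves Theorem~\ref{thmB}. We also see that if $T\le P_m$ has order $p^{x_m}$, then
\begin{equation}\label{eq:orbits}
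\text{the regular orbits of $T$ are the $O_\Delta$ with $\Delta$ regular and $T\cap C_\Delta=1$.}
\end{equation}

\section{\texorpdfstring{$p$}{p}-groups with a single regular orbit}\label{sec:one}

\subsection{Embedding into \texorpdfstring{$P_m$}{Pm}}\label{sec:embed}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The endomorphism ring $K$ of the irreducible module $V$ is a finite field containing the ground field. Let $v$ lie in the regular orbit, so that $v\ne0$, and let $\lambda\in K^\times$. Then $v\lambda$ also has trivial centralizer, so $v\lambda=vg$ for some $g\in G$. Hence $v\lambda^{|G|}=vg^{|G|}=v$, and $\lambda^{|G|}=1$. Since $1\ne\Z(G)\le K^\times$, we get $|K|=p^a+1$ with $a\ge1$. This number is even, so it equals $2^n$ for some $n\ge2$. Reduction modulo $4$ shows that $a$ is odd. Then $(p^a+1)/(p+1)$ is an odd divisor of $2^n$, so $a=1$.

Thus $p=2^n-1$ and $K^\times=\Z(G)$. In particular, every $G$-invariant subgroup of $V$ is a $K$-subspace, so $V$ is irreducible over $\FF_2$.

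Let $d=\dim_KV$. As $p$ is odd, the $p$-part of $(p+1)^i-1$ is $p$ times that of $i$. By comparing orders, $K^\times\wr S$ is a Sylow $p$-subgroup of $\GL_d(K)$ when $S$ is one of $S_d$ (cf.\ \cite{Weir}). So we may assume that $G\le K^\times\wr S$. Irreducibility forces $S$ to be transitive, whence $d=p^{m-1}$ for some $m\ge1$, and we may take $S=P_{m-1}$.
\end{proof}

\subsection{Passing to linear algebra}\label{sec:linear}
We keep the notation of Section~\ref{sec:ODelta}. Identify the diagonal subgroup of $P_2$ with $R$ by taking logarithms to the base $\zeta$. Then $P_2'=R_{p-1}$ consists of the diagonal matrices of determinant $1$, and $[P_2',P_2]=[P_2',y]=R_{p-2}$. Modulo $R_{p-2}$, the group $P_2'$ is central of order $p$ and generated by $[z,y]$, and
\begin{equation}\label{eq:comm}
[z^ay^b,z^{a'}y^{b'}]\equiv[z,y]^{ab'-a'b}.
\end{equation}
Sending $\prod_iz_i^{f(i)}y_i^{g(i)}$ to $(f,g)$ identifies $L/L'$ with the $P_k$-module
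\[
E=\FF_p^{\,\Omega}\oplus\FF_p^{\,\Omega}.
\]
It maps $C_\Delta$ isomorphically onto the $N$-dimensional subspace
\[
E_\Delta=\{(f,g):\ f\text{ vanishes on }\Delta\text{ and }g\text{ vanishes outside }\Delta\}.
\]

\begin{definition}
A set $\Delta\subseteq\Omega$ \emph{fits} an $N$-dimensional subspace $U$ of $E$ if $U\cap E_\Delta=0$, that is, if $E=U\oplus E_\Delta$.
\end{definition}

For $k=1$ this applies to subsets of $\ZZ_p$ and $p$-dimensional subspaces of $R\oplus R$.

\begin{proposition}\label{prop:derived}
Let $T\le P_m$ have order $p^{x_m}$ and at least one regular orbit. Then $L'\le T$, and $U=(T\cap L)/L'$ is a $P_k$-submodule of $E$ of dimension $N$. The regular orbits of $T$ are the $O_\Delta$ for which $\Delta$ is regular and fits $U$.
\end{proposition}

\begin{proof}
By \eqref{eq:orbits}, $P_m=TC_\Delta$ for some $\Delta$. Hence $P_m=TL$, the group $T\cap L$ has index $p^N$ in $L$, and its image $U$ in $E$ is a $P_k$-submodule. If $L'\le T$, then $\dim U=N$, and the last assertion is a restatement of \eqref{eq:orbits}.

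Suppose that $L'\not\le T$, so that $\dim U>N$. Then $U\cap(0\oplus\FF_p^{\,\Omega})$ is a nonzero submodule. It contains a nonzero fixed vector of the transitive $p$-group $P_k$, so $(0,\one)\in U$. An element $s\in T\cap L$ with this image acts on the elementary abelian group $L'$ as $\prod_iy_i$ does. Therefore $[L',s]=[L',L]$.

As $T$ is a $p$-group and $T\cap L'$ is a proper $\FF_pT$-submodule of $L'$, there is a nonzero $T$-invariant homomorphism $\lambda\colon L'\to\FF_p$ that vanishes on $T\cap L'$. Being invariant under $s$, it vanishes on $[L',L]$. The elements $[z_i,y_i]$ give a basis of $L'/[L',L]$ which $T$ permutes transitively, so we may assume that $\lambda([z_i,y_i])=1$ for all $i$. If $t,t'\in T\cap L$ have images $(f,g)$ and $(f',g')$, then \eqref{eq:comm} gives
\[
0=\lambda([t,t'])=\sum_{i\in\Omega}\bigl(f(i)g'(i)-f'(i)g(i)\bigr).
\]
So $U$ is totally isotropic for a nondegenerate form on the $2N$-dimensional space $E$. This contradicts $\dim U>N$.
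\end{proof}

\subsection{Examples}
The groups below are those of \cite[Section~4.3]{KR}; only the verification is different.

\begin{proof}[Proof of Theorem~\ref{thmC}]
For $m=1$ take $P_1$ itself. Let $m\ge2$, and let $A,B$ be submodules of $\FF_p^{\,\Omega}$ whose dimensions add up to $N$. Let $T(A,B)$ be the product of $P_k$ and the preimage of $A\oplus B$ in $L$. It has order $p^{x_m}$. By \eqref{eq:orbits}, its regular orbits come from the regular sets $\Delta$ that fit $A\oplus B$. Fitting means that $A$ restricts injectively to $\Delta$ and $B$ restricts injectively to $\Omega\setminus\Delta$, and this forces $|\Delta|=\dim A$.

If $B\ne0$, then $T(A,B)$ is irreducible. Indeed, $\one\in B$, so the group contains $\prod_iy_i$ and permutes the coordinate lines of $V_m$ transitively. Given two of these lines, some element of $L'$ acts as $\zeta$ on the first and trivially on the second. So they are irreducible and pairwise non-isomorphic $\FF_2L'$-modules, and every submodule is a sum of some of them.

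For $m=2$ take $(A,B)=(0,\FF_p)$, and for $m=3$ take $(A,B)=(R_1,R_{p-1})$. The sets that fit are the empty set and the singletons, respectively, so there is exactly one regular orbit.

For every $k$ we now construct submodules $A^-\subset A^+$ of $\FF_p^{\,\Omega_k}$ of dimensions $(p^k\mp1)/2$, and complementary regular sets $\Delta^-,\Delta^+$, such that $A^\pm$ restricts injectively to $\Delta^\pm$. For $k=0$ take $A^-=0$, $A^+=\FF_p$ and $\Delta^-=\emptyset$. To pass from $k$ to $k+1$, put $q^\pm=(p\pm1)/2$ and identify the trivial module $A^+/A^-$ with $\FF_p$. The new module $\tilde A^\pm$ consists of the tuples $(f_j)_{j\in\ZZ_p}$ in $A^+$ for which $j\mapsto f_j+A^-$ lies in $R_{q^\pm}$. It has dimension $(p^{k+1}\pm1)/2$. Choose complementary sets $\tilde\Delta^\pm$ having $q^\pm$ pieces equal to $\Delta^+$ and all other pieces equal to $\Delta^-$. They are regular by Lemma~\ref{lem:regular}. If $(f_j)\in\tilde A^\pm$ vanishes on $\tilde\Delta^\pm$, then $f_j=0$ for $q^\pm$ values of $j$. Hence all $f_j$ lie in $A^-$, and so the others are zero too.

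Thus $O_{\Delta^\pm}$ is a regular orbit of $T^\pm=T(A^\pm,A^\mp)$, and both groups are irreducible if $k\ge1$. For $p=3$ we have $s_k=2$, so every regular set is equivalent to $\Delta^+$ or $\Delta^-$. As these have different sizes, $T^\pm$ has no other regular orbit.
\end{proof}

\section{Non-existence for \texorpdfstring{$p\ge7$}{p>=7}}\label{sec:main}

In this section $p$ may be any prime with $p\ge5$ until the final proof. As in \cite{KR}, the \emph{type} of a proper nonempty subset of $\ZZ_p$ is its class under translation. There is one type of size $1$ and one of size $p-1$. For each size $d$ with $2\le d\le p-2$ there are at least two types, since $\binom pd>p$.

\subsection{Submodules of \texorpdfstring{$R\oplus R$}{R+R}}
Whether a subset of $\ZZ_p$ fits a given submodule of $R\oplus R$ is unaffected by translating the subset.

\begin{lemma}\label{lem:fit}
Let $Z$ be a $p$-dimensional submodule of $R\oplus R$ with first projection $R_d$. Then every set of size $d$ fits $Z$, and no larger set does.
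\end{lemma}

\begin{proof}
By dimension, $Z\cap(0\oplus R)=0\oplus R_{p-d}$. Let $|\Gamma|=d$ and $(f,g)\in Z\cap E_\Gamma$. Then $f\in R_d$ has $d$ zeros, so $f=0$. Now $g\in R_{p-d}$ has $p-d$ zeros, so $g=0$. On the other hand, if $Z+E_\Gamma=R\oplus R$, then $R_d$ restricts onto $\FF_p^{\,\Gamma}$, so $|\Gamma|\le d$.
\end{proof}

Let $X$ be a submodule of $R\oplus R$ of dimension $p+1$. Its maximal submodules have dimension $p$ and contain $\partial X$. We call a set, or its type, \emph{live} if it fits one of them.

\begin{lemma}\label{lem:three}
If there are two live types, then there is a third.
\end{lemma}

\begin{proof}
Let $R_a$ be the first projection of $X$, so that $a\ge1$. The preimage of $R_{a-1}$ in $X$ is a maximal submodule. There is also a maximal submodule projecting onto $R_a$, because a preimage of a generator of $R_a$ generates a submodule of dimension at most $p$. By Lemma~\ref{lem:fit}, all sets of size $a-1$ or $a$ are live, and no larger set is.

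If $a=1$, there is only one live type. If $2\le a\le p-1$, then one of $a-1$ and $a$ lies between $2$ and $p-2$, and we have three live types. So we may assume that $a=p$, and the sets of size $p-1$ are live. Interchanging the two summands of $R\oplus R$ replaces the live sets by their complements. Hence we may also assume that the second projection of $X$ is $R$ and that the singletons are live. It remains to find a live set of size $p-2$.

Let $\delta$ be the indicator function of $\{0\}$, and choose $\psi$ with $(\delta,\psi)\in X$. Since $X\cap(0\oplus R)=0\oplus R_1$, the space $X$ is spanned by $(0,\one)$ and the translates of $(\delta,\psi)$. Its second projection is $R$, so $\psi$ is not constant. After subtracting a constant from $\psi$, we may assume that $\psi(d)=0\ne\psi(0)$ for some $d$. The $p$ translates of $(\delta,\psi)$ span a maximal submodule $Z$ of $X$. For $\Gamma=\ZZ_p\setminus\{0,d\}$, an element of $Z\cap E_\Gamma$ has the form
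\[
\alpha\bigl(\delta(x),\psi(x)\bigr)+\beta\bigl(\delta(x-d),\psi(x-d)\bigr),
\]
and its second component vanishes at $d$ and at $0$. The first of these conditions gives $\beta=0$, and then the second gives $\alpha=0$. Thus $\Gamma$ is live.
\end{proof}

\begin{corollary}\label{cor:third}
Let $W\ne W'$ be $p$-dimensional subspaces of $R\oplus R$ with $\partial W+\partial W'\subseteq W\cap W'$. Suppose that sets of two different types fit $W$ and $W'$, respectively. Then a set of a third type fits $W$ or $W'$.
\end{corollary}

\begin{proof}
The spaces $W$, $W'$ and $X=W+W'$ are $\partial$-invariant, hence submodules. As the kernel of $\partial$ on $R\oplus R$ has dimension $2$,
\[
p-1\le\dim X-2\le\dim\partial X\le\dim(W\cap W')\le p-1.
\]
So $\dim X=p+1$ and $\partial X=W\cap W'$. By Lemma~\ref{lem:three}, a set $\Gamma$ of a third type fits a maximal submodule of $X$. Then $X\cap E_\Gamma$ has dimension at most $1$ and meets $\partial X=W\cap W'$ trivially. Therefore it meets one of $W$ and $W'$ trivially.
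\end{proof}

\subsection{Changing one slice}
Let $k\ge2$ and $\Delta\subseteq\Omega_k$. For $b\in\Omega_{k-1}$, the \emph{slice} of $\Delta$ at $b$ is $\Delta(b)=\{x\in\ZZ_p:(b,x)\in\Delta\}$. We write $\Delta[b,\Gamma]$ for the set obtained by replacing this slice with $\Gamma$. The slices of a regular set are proper and nonempty, and equivalent sets have the same number of slices of each type.

\begin{lemma}\label{lem:choice}
A regular set $\Delta$ has slices $\Delta(b)$ and $\Delta(b')$ of different types with the following property. For every proper nonempty $\Gamma\subset\ZZ_p$ whose type is not that of $\Delta(b)$, both $\Delta[b,\Gamma]$ and $\Delta[b',\Gamma]$ are regular.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular}, $\Delta$ has two inequivalent pieces. Choose a third top block $j$. Replacing the piece at $j$ by any regular set leaves $\Delta$ regular, so for $k>2$ we apply induction to that piece. For $k=2$ the pieces are the slices, and the regular subsets of $\ZZ_p$ are the proper nonempty ones. Take $b=j$, and take any $b'$ whose slice has a different type. Then $\Delta[b,\Gamma]$ is regular by the choice of $j$, and $\Delta[b',\Gamma]$ is regular because its slices at $b$ and $b'$ are inequivalent.
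\end{proof}

\subsection{Proof of Theorem~\ref{thmE}}

\begin{theorem}\label{thm:linear}
Let $p\ge5$ and $k\ge2$, and let $U$ be a $P_k$-submodule of $E$ of dimension $p^k$. If a regular set $\Delta$ fits $U$, then so does a regular set inequivalent to $\Delta$.
\end{theorem}

\begin{proof}
Write $E=\bigoplus_{b\in\Omega_{k-1}}E^b$, where $E^b$ consists of the pairs supported on the minimal block $\{b\}\times\ZZ_p$. We identify each $E^b$ with $R\oplus R$. Let $D_b$ be the part of $E_\Delta$ lying in the summands other than $E^b$, and put
\[
W_b=E^b\cap(U\oplus D_b).
\]
From $E=U\oplus D_b\oplus E_{\Delta(b)}$ we get $E^b=W_b\oplus E_{\Delta(b)}$. So $\dim W_b=p$, and $\Delta(b)$ fits $W_b$. Moreover, $E_{\Delta[b,\Gamma]}=D_b\oplus E_\Gamma$ with $E_\Gamma\subseteq E^b$, so
\begin{equation}\label{eq:replace}
\Delta[b,\Gamma]\text{ fits }U\quad\Longleftrightarrow\quad\Gamma\text{ fits }W_b.
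\end{equation}

The top group of $P_k=C_p\wr P_{k-1}$ permutes the minimal blocks transitively and preserves the last coordinate. Hence $U\cap E^b$ is the same subspace $U_0$ of $R\oplus R$ for every $b$, and $U_0\subseteq W_b$. Let $h\in P_k$ be the $p$-cycle on block $b$ for which $h-1$ acts as $\partial$ on $E^b$ and as zero on the other summands. If $w=u+c\in W_b$ with $u\in U$ and $c\in D_b$, then $\partial w=w(h-1)=u(h-1)\in U\cap E^b$. Therefore
\begin{equation}\label{eq:key}
\partial W_b\subseteq U_0\subseteq W_{b'}\qquad\text{for all }b,b'.
\end{equation}

Now choose $b,b'$ as in Lemma~\ref{lem:choice}. If $W_b=W_{b'}$, then $\Delta(b')$ fits $W_b$, and we put $\Delta'=\Delta[b,\Delta(b')]$. Otherwise, \eqref{eq:key} and Corollary~\ref{cor:third} give a set $\Gamma$ that fits $W_b$ or $W_{b'}$ and whose type differs from those of $\Delta(b)$ and $\Delta(b')$. We then put $\Delta'=\Delta[b,\Gamma]$ or $\Delta'=\Delta[b',\Gamma]$ accordingly. In each case $\Delta'$ fits $U$ by \eqref{eq:replace} and is regular by Lemma~\ref{lem:choice}. It is not equivalent to $\Delta$, because exactly one slice has changed its type.
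\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Let $T\le P_m$ have order $p^{x_m}$ and a regular orbit, and let $U$ be as in Proposition~\ref{prop:derived}. Then some regular set fits $U$. Since $k=m-2\ge2$, Theorem~\ref{thm:linear} yields two inequivalent regular sets $\Delta,\Delta'$ that fit $U$. So $O_\Delta$ and $O_{\Delta'}$ are regular orbits of $T$, and they are distinct by Lemma~\ref{lem:largest}. The second formulation follows because a subgroup acting regularly on a largest orbit has order $p^{x_m}$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The proof accounts for both exceptions in Theorem~\ref{thmC}. For $m\le3$ there are no two minimal blocks of $\Omega_{m-2}$ to compare, and for $p=3$ there is no third type.

Proposition~\ref{prop:derived}, which for $m=4$ can also be deduced from \cite[Proposition~5.2]{KR}, holds for all $m\ge2$ and includes $p=3$. The classification problem left open in \cite{KR} for $p=3$ and $m\ge5$ may therefore be studied in the quotient $P_m/L'\cong(C_3\times C_3)\wr P_{m-2}$. Our isotropy argument depends on the exact order of $T$, and it gives no information on subgroups of order less than $p^{x_m}$.

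\begin{thebibliography}{KR2}

\bibitem[KR]{KR} T.~M. Keller and J.~M. Riedl, \emph{Linear group actions with exactly one regular orbit}, preprint (2026), arXiv:2610.25737.

\bibitem[KR2]{KR2} T.~M. Keller and J.~M. Riedl, \emph{Linear $2$-group actions with exactly one regular orbit}, preprint (2026), arXiv:2610.27536.

\bibitem[MW]{MW} O. Manz and T.~R. Wolf, \emph{Representations of solvable groups}, London Math. Soc. Lecture Note Ser. 185, Cambridge University Press, 1993.

\bibitem[W]{Weir} A.~J. Weir, \emph{Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$}, Proc. Amer. Math. Soc. \textbf{6} (1955), 529--533.

\end{thebibliography}

\end{document}
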